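\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\exn}{\mathsf{ex}_n\,}
\newcommand{\sqn}{\mathsf{sq}_n\,}
\newcommand{\stn}{\mathsf{st}_n\,}
\newcommand{\Pb}{\mathsf{Pb}}
\newcommand{\Po}{\mathsf{Po}}
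\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hm}{H}

\begin{document}
\title[On maximal $n$-exact structures]{On maximal $n$-exact structures: A short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Klapproth's theorem that an idempotent complete additive category has a unique maximal $n$-exact structure, and of his classification of $n$-exact structures by subcategories of the functor category.
The proof starts from Jasso's axioms and uses only textbook facts about projective resolutions.
It applies to all weakly idempotent complete categories and identifies the maximal structure as the class of stable $n$-exact sequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

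The $n$-exact categories of Jasso \cite{Jas16} are additive categories with a distinguished class of $(n+2)$-term complexes, subject to axioms modelled on those of exact categories.
A single additive category $\cC$ may carry many such classes.
For idempotent complete $\cC$, Klapproth \cite{Kla24} classified them, extending Enomoto's classification of exact structures \cite{Eno18}, and deduced that one of them contains all the others.
We give a short and self-contained proof of both results.

An $n$-exact sequence is a projective resolution of a functor on $\cC$, called its \emph{defect}.
The defects form a category $\exn\cC$, and there is an exact duality $\Tr$ between $\exn\cC$ and $\exn\cC^{\op}$.
For a subcategory $\sF\subseteq\exn\cC$, the condition $\Pb(\sF)=\sF$ says that $\sF$ is closed under finitely generated submodules and under quotients by them.
The condition $\Po(\sF)=\sF$ says the same about $\Tr\sF$, see Definition~\ref{def:closed}.

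\begin{introtheorem}[Theorem~\ref{thm:classification}]\label{intro:1}
Let $\cC$ be a weakly idempotent complete additive category.
Taking defects is an isomorphism of posets
\[
\left\{\parbox{9em}{\centering $n$-exact structures on $\cC$}\right\}
\xrightarrow{\ \sim\ }
\left\{\parbox{18em}{\centering extension closed subcategories $\sF\subseteq\exn\cC$ with $\Pb(\sF)=\sF=\Po(\sF)$}\right\}.
\]
\end{introtheorem}

The proof in \cite{Kla24} goes through a second system of axioms.
Its equivalence with Jasso's is established first, using results on $n$-exangulated categories from \cite{HLN21} and on $n$-pushouts from \cite{Jas16}.
We replace this detour by one observation: an $n$-exact sequence is a conflation as soon as its defect is a quotient of the defect of a conflation, because it is then reached by one pullback followed by one pushout (Lemma~\ref{lem:key}).
Ebrahimi and Wei \cite{EW26} have given a different classification, by resolving subcategories, which rests on Kvamme's embedding theorem \cite{Kva25} and a higher Auslander correspondence.

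For $n=1$ a maximal structure was found by Sieg and Wegner \cite{SW11} for pre-abelian categories, by Crivei \cite{Cri12} for weakly idempotent complete categories and by Rump \cite{Rum11} in general.
Ogawa \cite{Oga26} obtains the greatest exact structure on a dg category from a dg version of Enomoto's classification.
In the first two cases the maximal structure consists of the stable short exact sequences, and this description holds for every $n$.

\begin{introtheorem}[Theorem~\ref{thm:max} and Corollary~\ref{cor:stable}]\label{intro:2}
On a weakly idempotent complete additive category there is an $n$-exact structure which contains every other one.
It consists of the $n$-exact sequences whose $n$-pullbacks and $n$-pushouts along all morphisms exist and are again $n$-exact.
\end{introtheorem}

In \cite{Kla24} the maximal structure is reached by two successive infinite iterations, first of $\Pb$ and then of $\Po$.
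We write it down at once, by imposing a condition on \emph{subquotients}.
No iteration is needed, since a subquotient of a subquotient is a subquotient.

The framework of $\exn\cC$, $\Tr$, $\Pb$ and $\Po$ is due to Enomoto and Klapproth, and so is the link between composites of deflations and extensions of defects.
The construction of $n$-pullbacks by successive weak kernels appears in \cite{Jas16} and \cite{Kla24}, and Lemma~\ref{lem:key}(b) is a variant of the dual of \cite[Proposition~4.8]{Jas16}.
Our argument for extension closure in Section~\ref{sec:max} is the classical one for coherent modules, cf.\ \cite{Eno21} and \cite[Section~3.3]{Kla24}.
We assume no result from any of these papers.

\section{Conventions and notation}

\begin{setup}
We fix an integer $n\geq1$ and an additive category $\cC$, not necessarily small, which is \emph{weakly idempotent complete}: each split epimorphism has a kernel.
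\end{setup}

Idempotent complete categories have this property, and it passes to $\cC^{\op}$ by \cite[Lemma~7.1]{Bue10}.
Subcategories are full, contain $0$ and are closed under isomorphism.

\subsection{\texorpdfstring{$\cC$}{C}-Modules and resolutions}

A \emph{$\cC$-module} is an additive functor from $\cC^{\op}$ to abelian groups.
Kernels, images, cokernels and exactness always refer to modules and are computed pointwise.
We identify $A\in\cC$ with the projective module $\cC(-,A)$.
A module is \emph{finitely generated} if it is a quotient of an object of $\cC$, and \emph{finitely presented} if it is the cokernel of a morphism in $\cC$.
A \emph{resolution of length $r$} of a module $F$ is a complex $X$ in $\cC$, zero terms being allowed, with an exact sequence
\[
0\to X_r\to\dots\to X_0\to F\to0 .
\]
If no length is mentioned then $r=n+1$.
For $A\in\cC$ we have $\Ext^i(F,A)=\Hm^i\cC(X,A)$.

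We use three standard facts.
Their proofs need only the lifting property of projectives, so the size of $\cC$ plays no role.
\begin{itemize}
\item \emph{Comparison.} Let $X$ be a resolution of $F$ and $W$ a complex in $\cC$ in non-negative degrees. Every morphism $\Hm_0(W)\to F$ lifts to a morphism $W\to X$, uniquely up to homotopy. A lift given in degrees $\leq m$ can be extended to all degrees.
\item \emph{Horseshoe lemma.} An extension of two modules with resolutions has a resolution, and there is a long exact sequence for $\Ext^*(-,A)$.
\item \emph{Schanuel's lemma.} If $A/K\cong B/L$ with $A,B\in\cC$ then $K\oplus B\cong L\oplus A$. Hence an epimorphism from a finitely generated module to a finitely presented module has a finitely generated kernel.
\end{itemize}

\begin{lemma}\label{lem:extend}
If $F$ has a resolution, then each exact sequence $A_m\to\dots\to A_0\to F\to0$ with $A_i\in\cC$ and $m\leq n$ extends to a resolution of $F$.
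\end{lemma}
\begin{proof}
By induction it suffices to show the following: if $A\in\cC$ and $A/K$ has a resolution $X$ of length $r\geq1$, then $K$ has one of length $r-1$.
Schanuel's lemma gives $K\oplus X_0\cong\im d^X_1\oplus A$, so $K\oplus X_0$ has a resolution $P$ of length $r-1$.
The epimorphism $P_0\to K\oplus X_0\to X_0$ splits, so its kernel lies in $\cC$.
Replacing $P_0$ by this kernel gives a resolution of $K$.
\end{proof}

\subsection{\texorpdfstring{$n$}{n}-Exact categories}

The \emph{defect} of a complex
\[
X=\bigl(X_{n+1}\xrightarrow{d^X_{n+1}}X_n\to\dots\to X_1\xrightarrow{d^X_1}X_0\bigr)
\]
in $\cC$ is the module $\delta X=\Cok d^X_1$.
Reversing the arrows and the numbering gives a complex $X^{\op}$ of the same shape in $\cC^{\op}$.
We call $X$ \emph{left $n$-exact} if it is a resolution of $\delta X$, and \emph{$n$-exact} if both $X$ and $X^{\op}$ are left $n$-exact.

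\begin{definition}
Let $\exn\cC$ be the category of modules $F$ which have a resolution and satisfy $\Ext^i(F,A)=0$ for $0\leq i\leq n$ and all $A\in\cC$.
For such $F$ let $\Tr F$ be the $\cC^{\op}$-module $A\mapsto\Ext^{n+1}(F,A)$.
\end{definition}

A resolution $X$ of $F$ is thus $n$-exact if and only if $F\in\exn\cC$, and in that case $\Tr F\cong\delta(X^{\op})$.
In particular $\Tr F\in\exn\cC^{\op}$ and $\Tr\Tr F\cong F$.

\begin{lemma}\label{lem:ex}
Let $0\to F'\to F\to F''\to0$ be an exact sequence of modules.
\begin{enumerate}
\item If $F',F''\in\exn\cC$ then $F\in\exn\cC$.
\item If $F',F\in\exn\cC$ and $F''$ has a resolution then $F''\in\exn\cC$.
\item If all terms lie in $\exn\cC$ then $0\to\Tr F''\to\Tr F\to\Tr F'\to0$ is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case $F'$ and $F''$ have resolutions, and the claim is read off from the horseshoe lemma and its long exact sequence.
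For (c) use $\Ext^n(F',A)=0=\Ext^{n+2}(F'',A)$.
\end{proof}

An \emph{$n$-pullback} of $X$ along $f_0\colon Y_0\to X_0$ is a morphism of complexes in $\cC$
\begin{equation}\label{eq:pb}
\begin{tikzcd}
Y_n\ar[r]\ar[d,"f_n"]&\cdots\ar[r]&Y_1\ar[r,"d^Y_1"]\ar[d,"f_1"]&Y_0\ar[d,"f_0"]\\
X_n\ar[r]&\cdots\ar[r]&X_1\ar[r,"d^X_1"]&X_0
\end{tikzcd}
\end{equation}
whose mapping cone
\[
Z=(Y_n\to X_n\oplus Y_{n-1}\to\dots\to X_1\oplus Y_0\to X_0),\qquad d^Z=\begin{bmatrix}d^X&f\\0&-d^Y\end{bmatrix},
\]
is left $n$-exact.
The dual notion is that of an \emph{$n$-pushout}.
A morphism $f$ of $n$-exact sequences is a \emph{weak isomorphism} if $f_k$ and $f_{k+1}$ are invertible for some $0\leq k\leq n$, or if $f_0$ and $f_{n+1}$ are invertible.

\begin{definition}[{\cite[Definition~4.2]{Jas16}}]\label{def:nexact}
Let $\sX$ be a class of $n$-exact sequences.
Call its members \emph{conflations} and their last morphisms $d_1$ \emph{deflations}.
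Then $\sX$ is an \emph{$n$-exact structure} if both $\sX$ and $\sX^{\op}=\{X^{\op}\mid X\in\sX\}$ satisfy the following axioms.
\begin{enumerate}[leftmargin=4.5em]
\item[(W)] If $X\to Y$ is a weak isomorphism, then $X$ is a conflation if and only if $Y$ is.
\item[(E0)] The zero complex is a conflation.
\item[(E1$^{\op}$)] A composite of deflations is a deflation.
\item[(E2$^{\op}$)] Each conflation $X$ has an $n$-pullback \eqref{eq:pb} along each $f_0\colon Y_0\to X_0$ in which $d^Y_1$ is a deflation.
\end{enumerate}
\end{definition}

\section{Main results}

\subsection{\texorpdfstring{$n$}{n}-Pullbacks as submodules}

Let $X$ be a resolution of $F$.
A morphism $f_0\colon Y_0\to X_0$ in $\cC$ determines the submodule $U=\im(Y_0\to X_0\to F)$.
By projectivity, every finitely generated submodule of $F$ arises in this way.

\begin{lemma}\label{lem:pb}
With this notation the following hold.
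\begin{enumerate}
\item An $n$-pullback of $X$ along $f_0$ exists if and only if $F/U$ has a resolution.
\item Each such $n$-pullback extends to a morphism $f\colon Y\to X$ with $f_{n+1}=\id$, where $Y$ is a resolution of $U$ with augmentation $Y_0\to U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The cokernel of $X_1\oplus Y_0\to X_0$ is $F/U$, so the cone of an $n$-pullback is a resolution of $F/U$.

Conversely, suppose that $F/U$ has a resolution.
Let $1\leq m\leq n$ and assume that \eqref{eq:pb} has been constructed in degrees below $m$, so that $Z_m\to\dots\to Z_0\to F/U\to0$ is exact, where $Z_i=X_i\oplus Y_{i-1}$ and $Y_{-1}=0$.
This is the case for $m=1$.
By Lemma~\ref{lem:extend} there is a morphism $Y_m\to Z_m$ in $\cC$ with image $\Ker d^Z_m$, which is monic if $m=n$.
Call its components $f_m$ and $-d^Y_m$.
That it lands in $\Ker d_m^Z$ says precisely that \eqref{eq:pb} has been extended to degree $m$.
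If $m=n$ we are done.
Otherwise $X_{m+1}\oplus Y_m\to Z_m$ still has image $\Ker d^Z_m$, and the induction continues.

(b) The cone has homology only in degree $0$.
By the long exact sequence, the upper row of \eqref{eq:pb} has homology $\Ker(F\to F/U)=U$ in degree $0$, and \eqref{eq:pb} induces isomorphisms on homology in positive degrees.
So the upper row is exact in degrees $1,\dots,n-1$, and $f_n$ maps $\Ker d^Y_n$ isomorphically onto $\Ker d^X_n\cong X_{n+1}$.
Put $Y_{n+1}=X_{n+1}$ and let $d^Y_{n+1}$ be the resulting embedding into $Y_n$.
\end{proof}

We call $Y$ the \emph{completed $n$-pullback}, and say that the $n$-pullback is $n$-exact if $Y$ is.

\subsection{Jasso's axioms in terms of defects}

\begin{definition}\label{def:closed}
For a subcategory $\sF\subseteq\exn\cC$ let $\Pb(\sF)$ consist of those $F\in\sF$ with $U\in\sF$ and $F/U\in\sF$ for every finitely generated submodule $U\subseteq F$.
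Put $\Po(\sF)=\Tr\Pb(\Tr\sF)$.
We call $\sF$ \emph{closed} if it is extension closed and $\Pb(\sF)=\sF=\Po(\sF)$.
\end{definition}

By Lemma~\ref{lem:ex}(c), if $\sF$ is closed then so is $\Tr\sF$.

\begin{remark}
For idempotent complete $\cC$ these are the notions of \cite{Kla24}.
There the modules in $\exn\cC$ are required to have a possibly infinite resolution by objects of $\cC$ and projective dimension at most $n+1$.
This amounts to having a resolution in our sense, as finitely generated projective modules are then representable.
The submodules $U$ appear there as images of morphisms from modules with such possibly infinite resolutions, and these images are exactly the finitely generated submodules.
\end{remark}

\begin{proposition}\label{prop:structure}
If $\sF$ is closed, then the class $\sX_\sF$ of $n$-exact sequences with defect in $\sF$ is an $n$-exact structure.
\end{proposition}
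\begin{proof}
As $(\sX_\sF)^{\op}=\sX_{\Tr\sF}$, it is enough to check the four listed axioms for $\sX_\sF$.
By Lemma~\ref{lem:extend}, a morphism $d$ is a deflation if and only if $\Cok d\in\sF$.
Axiom (E0) is clear.
Axiom (E2$^{\op}$) follows from Lemma~\ref{lem:pb}, since $F/U\in\sF$ and $\Cok d^Y_1\cong U\in\sF$.

(E1$^{\op}$) For composable deflations $d$ and $e$ there is an exact sequence
\[
\Ker e\to\Cok d\to\Cok ed\to\Cok e\to0 .
\]
Here $\Ker e$ is finitely generated, because $e$ ends a resolution.
So $\Cok ed$ is an extension of two modules in $\sF$.

(W) Let $f\colon X\to Y$ be a weak isomorphism.
Suppose that $f_k$ and $f_{k+1}$ are invertible with $k\leq n$.
The truncations of $X$ and $Y$ to degrees $\geq k$ resolve $\Cok d^X_{k+1}$ and $\Cok d^Y_{k+1}$, which $f$ identifies, so they are homotopy equivalent.
Their top cohomology after applying $\cC(-,A)$ gives $\Tr\delta X\cong\Tr\delta Y$, whence $\delta X\cong\delta Y$.
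Suppose instead that $f_0$ and $f_{n+1}$ are invertible.
As $f_0$ is invertible, $\delta X\to\delta Y$ is an epimorphism, and its kernel is finitely generated.
Thus $X\in\sX_\sF$ implies $Y\in\sX_\sF$.
The dual argument with $f_{n+1}$ gives the converse.
\end{proof}

The opposite direction rests on the next lemma.

\begin{lemma}\label{lem:key}
Let $\sX$ be an $n$-exact structure, $X\in\sX$, and $W$ an $n$-exact sequence.
\begin{enumerate}
\item Along each $f_0\colon Y_0\to X_0$ there is a completed $n$-pullback $f\colon Y\to X$ with $Y\in\sX$.
\item If there is a morphism $g\colon W\to X$ with $g_{n+1}=\id$, then $W\in\sX$.
\item If $\delta W$ is a quotient of $\delta X$, then $W\in\sX$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Complete the $n$-pullback provided by (E2$^{\op}$).
Then $d^Y_1$ ends some conflation $Y'$.
Both $Y$ and $Y'$ resolve $\Cok d^Y_1$, so $Y$ is $n$-exact and the identities in degrees $0$ and $1$ extend to a morphism $Y\to Y'$.
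Now apply (W).

(b) Take $f\colon Y\to X$ as in (a) with $f_0=g_0$.
Since $g_0d^W_1=d^X_1g_1$, the image of $d^W_1$ lies in $\Ker(Y_0\to\delta X)=\im d^Y_1$.
Hence there is a morphism $h\colon W\to Y$ with $h_0=\id$.
The morphisms $g$ and $fh$ agree in degree $0$ and are therefore homotopic.
In the top degree this reads $\id-h_{n+1}=s\,d^W_{n+1}$ for some $s\colon W_n\to X_{n+1}=Y_{n+1}$.
Adding $s\,d^W_{n+1}$ to $h_{n+1}$ and $d^Y_{n+1}s$ to $h_n$ gives a morphism $W\to Y$ which is the identity in degrees $n+1$ and $0$.
Now apply (W).

(c) Lift the augmentation $W_0\to\delta W$ along the epimorphism $X_0\to\delta X\to\delta W$ to a morphism $f_0\colon W_0\to X_0$, and take $f\colon Y\to X$ as in (a).
The composite $\delta Y\to\delta X\to\delta W$ is compatible with the augmentations from $Y_0=W_0$.
It therefore lifts to a morphism $Y\to W$ which is the identity in degree $0$.
The dual of (b) gives $W\in\sX$.
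\end{proof}

\begin{theorem}\label{thm:classification}
The assignments $\sX\mapsto\delta\sX=\{F\mid F\cong\delta X\text{ for some }X\in\sX\}$ and $\sF\mapsto\sX_\sF$ are mutually inverse, inclusion preserving bijections between the $n$-exact structures on $\cC$ and the closed subcategories of $\exn\cC$.
\end{theorem}
\begin{proof}
Both assignments preserve inclusions, and $\delta\sX_\sF=\sF$.
Let $\sX$ be an $n$-exact structure and $\sF=\delta\sX$.
Lemma~\ref{lem:key}(c) gives $\sX=\sX_\sF$, so by Proposition~\ref{prop:structure} it only remains to show that $\sF$ is closed.

Let $U$ be a finitely generated submodule of $F\in\sF$.
By Lemmas~\ref{lem:key}(a) and \ref{lem:pb}, we have $U\in\sF$ and $F/U$ has a resolution.
Then $F/U$ lies in $\exn\cC$ by Lemma~\ref{lem:ex}(b), and in $\sF$ by Lemma~\ref{lem:key}(c).
So $\Pb(\sF)=\sF$, and dually $\Po(\sF)=\sF$.

Let $0\to F'\to F\to F''\to0$ be exact in $\exn\cC$ with $F',F''\in\sF$, and choose an epimorphism $A\to F$ with $A\in\cC$.
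The kernel of $A\to F''$ is finitely generated, hence the image of a morphism $e\colon B\to A$ in $\cC$.
The composite $B\to A\to F$ has image $F'$, so its kernel is likewise the image of a morphism $d$ in $\cC$.
Then
\[
\Cok e\cong F'',\qquad\Cok d\cong F',\qquad\Cok ed\cong F .
\]
By Lemma~\ref{lem:extend} and $\sX=\sX_\sF$, both $d$ and $e$ are deflations.
Hence so is $ed$, and $F\in\sF$.
\end{proof}

\subsection{The maximal \texorpdfstring{$n$}{n}-exact structure}\label{sec:max}

\begin{definition}
A \emph{finite subquotient} of a module $F$ is a module isomorphic to $V/U$ for finitely generated submodules $U\subseteq V\subseteq F$.
Let $\sqn\cC$ consist of those $F\in\exn\cC$ all of whose finite subquotients lie in $\exn\cC$, and put
\[
\stn\cC=\{F\in\sqn\cC\mid\Tr F\in\sqn\cC^{\op}\}.
\]
An $n$-exact sequence is \emph{stable} if its defect lies in $\stn\cC$.
\end{definition}

\begin{theorem}\label{thm:max}
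The stable $n$-exact sequences form an $n$-exact structure on $\cC$ which contains every $n$-exact structure on $\cC$.
\end{theorem}
\begin{proof}
If $\sF$ is closed, then $\sF$ and $\Tr\sF$ are closed under finite subquotients, so $\sF\subseteq\stn\cC$.
By Theorem~\ref{thm:classification} it is therefore enough to show that $\stn\cC$ is closed.

A finite subquotient of a finite subquotient of $F$ is a finite subquotient of $F$, so $\sqn\cC$ is closed under finite subquotients.
In particular, if $F\in\stn\cC$ and $U\subseteq F$ is finitely generated, then $U,F/U\in\sqn\cC$.
The exact sequence
\[
0\to\Tr(F/U)\to\Tr F\to\Tr U\to0
\]
exhibits its outer terms as finite subquotients of $\Tr F$, so they lie in $\sqn\cC^{\op}$.
Thus $\Pb(\stn\cC)=\stn\cC$, and dually $\Po(\stn\cC)=\stn\cC$.

Let $0\to F'\to F\to F''\to0$ be exact with $F',F''\in\sqn\cC$.
For a finitely generated $V\subseteq F$ put $V'=V\cap F'$ and let $V''$ be the image of $V$ in $F''$.
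Then $V''$ lies in $\exn\cC$ and so is finitely presented, whence $V'$ is finitely generated.
For finitely generated $U\subseteq V\subseteq F$, the outer terms of the exact sequence
\[
0\to V'/U'\to V/U\to V''/U''\to0
\]
are thus finite subquotients of $F'$ and $F''$.
Lemma~\ref{lem:ex}(a) gives $F\in\exn\cC$ and $V/U\in\exn\cC$.
So $\sqn\cC$ is extension closed.
The same holds for $\sqn\cC^{\op}$, and hence for $\stn\cC$ by Lemma~\ref{lem:ex}(c).
\end{proof}

This proves Theorem~\ref{intro:1} and the existence and uniqueness in Theorem~\ref{intro:2}.
It remains to express stability inside $\cC$.

\begin{corollary}\label{cor:stable}
We have $\stn\cC=\Pb(\exn\cC)\cap\Po(\exn\cC)$.
An $n$-exact sequence is stable if and only if its $n$-pullbacks and $n$-pushouts along all morphisms exist and are $n$-exact.
\end{corollary}
\begin{proof}
Clearly $\sqn\cC\subseteq\Pb(\exn\cC)$.
Let $F\in\Pb(\exn\cC)$ and let $U\subseteq V\subseteq F$ be finitely generated.
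Both $F/U$ and its quotient $F/V$ have resolutions, so $V/U$ has one by Lemma~\ref{lem:pb}.
Then $V/U\in\exn\cC$ by Lemma~\ref{lem:ex}(b).
Hence $\sqn\cC=\Pb(\exn\cC)$, which together with its dual gives the first claim.
By Lemmas~\ref{lem:pb} and \ref{lem:ex}(b), the defect of an $n$-exact sequence lies in $\Pb(\exn\cC)$ if and only if its $n$-pullbacks along all morphisms exist and are $n$-exact.
This and its dual give the second claim.
\end{proof}

\end{document}
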